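\documentclass{article}

\usepackage{amsfonts,amssymb,latexsym,amsmath}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\h}{\widehat}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Sampling recovery of parametric integrals\\ and of solutions of Fredholm equations\\ with mixed smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Recovery of the integral $\int f(x,y)\,dy$, $x\in\T^d$, $y\in\T^b$, in the $L_2$-norm from $m$ values of $f$ is studied for the Sobolev classes of mixed smoothness $r>1/2$. An explicit linear method with error $O(m^{-r}(\log m)^{dr+(b-1)/2})$ is constructed. A lower bound which differs from this only by the factor $(\log\log m)^{-r}$ is proved for all deterministic methods if $r<3/2$, and for all stable linear methods if $r$ is arbitrary. As a consequence, for $1/2<r<3/2$ the power of the logarithm in the minimal error of solving Fredholm equations of the second kind on $\T^d$ from function values is found to be $dr+(d-1)/2$.
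\end{abstract}

\bigskip

\textbf{Keywords.} Parametric integration, Fredholm equation, Mixed smoothness, Sampling recovery, Frolov cubature, Lower bounds.

\medskip

\textbf{AMS Subject Classification.} 41A25, 41A55, 41A63, 65D32, 65R20, 65Y20

\section{Introduction}

The classical way to solve a Fredholm equation
\begin{equation}\label{fred}
u(x)-\int_{\T^d}k(x,y)u(y)\,dy=f(x),\quad x\in\T^d,
\end{equation}
is to replace the integral by a cubature formula. A computation can use only finitely many values of $k$ and $f$, and so one asks what accuracy is attainable with $m$ values. The main difficulty is that the integral has to be computed for all $x$ simultaneously. This leads to the problem of parametric integration, that is, of approximating the operator
\begin{equation}\label{S}
Sf(x)=\int_{\T^b}f(x,y)\,dy,\quad x\in\T^d,
\end{equation}
by means of $m$ values of $f$. The limiting case $d=0$ is numerical integration, and the limiting case $b=0$ is sampling recovery.

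For isotropic smoothness these problems are well understood. The order of the minimal error for equation~\eqref{fred} was found in~\cite{EI} for function values and in~\cite{FHP} for linear functionals; for parametric integration see~\cite{HS}. With function values the rate of convergence deteriorates quickly as the dimension grows. For this reason kernels of mixed smoothness have been studied since the work of Korobov (see~\cite{Kor, HW}). In this case the main term of the error is $m^{-r}$ in every dimension, and the dimension enters the order only through a power of $\log m$. This power is known for numerical integration (see~\cite{Byk, Fro, DTU}) and for sampling recovery (see~\cite{DKU, KNU, Opt}). As far as we know, it has not been found for problems~\eqref{fred} and~\eqref{S}, even for $d=b=r=1$.

In this paper we show that for problem~\eqref{S} the power is $dr+(b-1)/2$, and that the same number with $b=d$ is the power for problem~\eqref{fred}. The upper bounds hold for all $r>1/2$. The lower bounds are proved for arbitrary deterministic methods only if $r<3/2$, and they are smaller than the upper bounds by the factor $(\log\log m)^{-r}$.

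\section{Notation}

Throughout the paper $d,b\in\N$, $D=d+b$ and $r>1/2$ are fixed, and
$$
\vartheta:=dr+\frac{b-1}2 .
$$
The torus $\T^D=\R^D/\Z^D$ is identified with $[0,1)^D$, and its points are written as $z=(x,y)$, $x\in\T^d$, $y\in\T^b$. The data of problems~\eqref{fred} and~\eqref{S} are real-valued. By $C$ and $c$ we denote positive constants which depend only on the fixed parameters, and $A\asymp B$ means that $cA\le B\le CA$.

If $v\in\Z_+^D$, then $[v]:=v_1+\dots+v_D$ and $2^{\pm v}z:=(2^{\pm v_1}z_1,\dots,2^{\pm v_D}z_D)$. Inequalities between vectors are understood coordinatewise, and $t_+:=\max\{t,0\}$. A set $Q=2^{-v}(\nu+[0,1)^D)\subset[0,1)^D$, $\nu\in\Z^D$, is called a dyadic box of shape $v$. Its volume is denoted by $|Q|$.

By $\delta_vf$, $v\in\Z_+^D$, we denote the part of the Fourier series of $f$ with frequencies $j\in\Z^D$ such that $\lfloor2^{v_i-1}\rfloor\le|j_i|<2^{v_i}$ for all $i$. The Sobolev space of mixed smoothness $H^r=H^r(\T^D)$ is defined by the norm
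$$
\|f\|_{H^r}^2:=\sum_{j\in\Z^D}\omega(j)^{2r}|\h f(j)|^2\asymp\sum_{v\in\Z_+^D}2^{2r[v]}\|\delta_vf\|_2^2,\qquad \omega(j):=\prod_{i=1}^D\max\{1,|j_i|\}.
$$
The same notation is used in other dimensions. The space $H^r(\T^D)$ is the Hilbert tensor product of $D$ copies of $H^r(\T)$, and its elements have absolutely convergent Fourier series. The Cauchy--Schwarz inequality and the estimate $\sum_j\omega(j)^{-2r}\omega(l-j)^{-2r}\le C\omega(l)^{-2r}$ give
\begin{equation}\label{alg}
\|fg\|_{H^r}\le C\|f\|_{H^r}\|g\|_{H^r}.
\end{equation}

An algorithm with $m$ samples chooses $m$ nodes one after another, where each node may depend on the values obtained before, and returns an element of $L_2(\T^d)$ which is an arbitrary function of these values. We set
$$
e_m(S):=\inf_A\,\sup_{\|f\|_{H^r}\le1}\|Sf-A(f)\|_2,
$$
where the infimum is taken over all such algorithms.

Let $\alpha>0$ and $\beta>1$ be fixed, and let $T_k$ be the integral operator with kernel $k$. Denote by $\mathcal E$ the class of equations~\eqref{fred} for which
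$$
\|k\|_{H^r(\T^{2d})}\le\alpha,\qquad \|({\rm Id}-T_k)^{-1}\|_{L_2\to L_2}\le\beta,\qquad \|f\|_{H^r(\T^d)}\le1 .
$$
By $e_m(\mathcal E)$ we denote the infimum of the worst-case $L_2$-errors of approximation of $u$ on this class, taken over all algorithms which use $m$ values of $k$ and $f$.

Finally, $\Delta_h^k$ is the $k$-th difference with step $h$.

\section{Preliminary information and auxiliary results}

The two limiting cases of problem~\eqref{S} are described by the following theorems. The first one is due to Frolov, Bykovskii and Temlyakov (see~\cite[Chapter~8]{DTU}).

\begin{theo}\label{thInt}
The minimal worst-case error of computing $\int_{\T^D}f$ from $m$ values of $f$ on the unit ball of $H^r(\T^D)$ has the order $m^{-r}(\log m)^{(D-1)/2}$.
\end{theo}

The upper bound in the second one was proved by Dolbeault, Krieg and Ullrich~\cite{DKU}, and the lower bound is classical (see~\cite[Chapter~4]{DTU}).

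\begin{theo}\label{thRec}
The minimal worst-case $L_2$-error of recovering $f$ from $m$ values on the unit ball of $H^r(\T^D)$ has the order $m^{-r}(\log m)^{(D-1)r}$.
\end{theo}

One can recover $f$ first and then integrate in $y$. On the other hand, $\int f=\int Sf$, and $Sf=f$ if $f$ does not depend on $y$. So Theorems~\ref{thInt} and~\ref{thRec} imply
\begin{equation}\label{old}
c\,m^{-r}(\log m)^{\max\{(d-1)r,\,(d+b-1)/2\}}\le e_m(S)\le C\,m^{-r}(\log m)^{(d+b-1)r}.
\end{equation}
The two powers in~\eqref{old} are different for all $d$, $b$ and $r$. The upper bound does not use the fact that integration in $y$ is easier than recovery. The lower bound does not reflect the fact that the same nodes have to serve all scales in the variable $x$.

To improve the upper bound, we expand $f$ in a telescoping series in $x$, as in the multilevel method of~\cite{HS}, and apply cubature formulas in all $D$ variables to groups of its terms. The closest constructions are those of~\cite{KNU} and~\cite{Opt}, where explicit optimal methods of sampling recovery are obtained; in~\cite{KNU} this is done by correcting sparse grids with digital nets. To improve the lower bound, we combine summation over boxes of all shapes, which goes back to Roth~\cite{Roth} and underlies Theorem~\ref{thInt}, with a counting argument based on determinants.

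For large $r$ the lower bound will concern the following methods.

\begin{defi}\label{stable}
A linear method $Af=\sum_{i=1}^mf(z_i)h_i$, where $h_i\in L_2(\T^d)$ and the nodes $z_i$ need not be distinct, is called $\mu$-stable if
$$
\bigg\|\sum_{i=1}^mc_ih_i\bigg\|_2\le(\log m)^\mu\bigg(\frac1m\sum_{i=1}^mc_i^2\bigg)^{1/2}\quad\text{for all}\ \ c_1,\dots,c_m\in\R .
$$
\end{defi}

We fix $\eps>0$ and an integer $N\ge2$ such that $1/2<r-\eps$ and $r+\eps<N$. The next statement is the known error estimate for the periodic version of Frolov's cubature formula on the Besov classes $B^\rho_{2,1}$ of mixed smoothness.

\begin{lem}\label{lemFro} {\sc (See \cite{Dub, UU, NUU}.)}
There exist cubature formulas $\Phi_l$, $l\in\Z_+$, on $\T^D$ with at most $C2^l$ nodes and with weights not exceeding $C2^{-l}$ in modulus such that for both $\rho=r-\eps$ and $\rho=r+\eps$
$$
\bigg|\int_{\T^D}g-\Phi_l(g)\bigg|\le C2^{-\rho l}\sum_{v\in\Z_+^D}2^{\rho[v]}\|\delta_vg\|_2,\quad g\in C(\T^D).
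$$
\end{lem}

Let $\phi\in C^N(\R)$ be a real orthonormal Daubechies scaling function of sufficiently high order (see~\cite{Dau}), and let $L$ be a power of $2$ such that $\phi$ and the corresponding wavelet $\psi_0\in C^N(\R)$ are supported in $[0,L]$. We have
\begin{equation}\label{SF}
\sum_{l\in\Z}|\h\phi(\xi+l)|^2=1,\qquad |\h\phi(\xi)|^2=1+O(\xi^{2N}),\quad \xi\to0 .
\end{equation}
For $s\in\Z_+$, the periodizations $\phi_{s\nu}$ of the functions $2^{s/2}\phi(2^s\cdot-\nu)$, $0\le\nu<2^s$, form an orthonormal basis of a space $V_s\subset L_2(\T)$. These spaces increase with $s$, and the Bernstein inequality $\|g^{(j)}\|_2\le C2^{js}\|g\|_2$ holds for $g\in V_s$ and $j\le N$. Let $P_s$ be the orthogonal projection onto $V_s$.

Choose real numbers $\tau_0,\dots,\tau_{N-1}$ such that $\sum_i\tau_i\,i^j=\int x^j\phi(x)\,dx$ for $0\le j<N$, and consider the sampling-type quasi-projection operators
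$$
I_sf(x):=\sum_{\nu\in\Z}\bigg(\sum_{i=0}^{N-1}\tau_if(2^{-s}(\nu+i))\bigg)\phi(2^sx-\nu),\quad f\in C(\T).
$$
Then $I_sf\in V_s$, and each value $I_sf(x)$ is a combination of at most $C$ values of $f$ with bounded coefficients. We set
$$
q_s:=I_s-I_{s-1},\qquad \pi_s:=P_s-P_{s-1},\qquad I_{-1}=P_{-1}:=0.
$$
For $s\in\Z_+^d$, the symbols $\phi_{s\nu}$, $V_s$, $P_s$, $\pi_s$ and $q_s$ denote tensor products. On functions of $(x,y)$, the operator $q_s$ acts in $x$, and the operator $\delta_w$, $w\in\Z_+^b$, acts in $y$.

The following lemma is a periodic $L_2$-version of the estimates for sampling-type operators in~\cite{KS}. As in that paper, it is proved by splitting $f$ into band-limited parts.

\begin{lem}\label{lemAn}
If $f\in H^r(\T^D)$, then $f=\sum_{s\in\Z_+^d}q_sf$ in $L_2$ and
$$
\sum_{s\in\Z_+^d}\sum_{w\in\Z_+^b}2^{2r([s]+[w])}\|q_s\delta_wf\|_2^2\le C\|f\|_{H^r}^2 .
$$
\end{lem}

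{\bf Proof.} Consider first one variable. Set $E_j(x)=e^{2\pi {\rm i}jx}$, $\tau(\xi)=\sum_i\tau_iE_i(\xi)$ and $\xi=2^{-s}j$. By the Poisson summation formula,
$$
I_sE_j=\tau(\xi)\sum_{l\in\Z}\h\phi(\xi+l)E_{j+2^sl}.
$$
Since $\tau(\xi)=\overline{\h\phi(\xi)}+O(\xi^N)$, it follows from~\eqref{SF} that
$$
\|E_j-I_sE_j\|_2^2=|1-\tau(\xi)\h\phi(\xi)|^2+|\tau(\xi)|^2(1-|\h\phi(\xi)|^2)\le C\min\{1,\xi^{2N}\}.
$$
The functions $E_j-I_sE_j$ with $j$ from different residue classes modulo $2^s$ are orthogonal, and each class contains at most $C\max\{1,2^{v-s}\}$ frequencies of $\delta_vf$. Hence $\|\delta_vf-I_s\delta_vf\|_2$ is at most $C2^{N(v-s)}\|\delta_vf\|_2$ for $v\le s$ and at most $C2^{(v-s)/2}\|\delta_vf\|_2$ for $v>s$. Therefore,
$$
2^{rs}\|f-I_sf\|_2\le C\sum_{v=0}^\infty2^{-\eps|s-v|}\,2^{rv}\|\delta_vf\|_2 .
$$
By Young's inequality, the operator $f\mapsto\{2^{rs}q_sf\}_s$ is bounded from $H^r(\T)$ to $\ell_2(L_2)$. So is the operator $f\mapsto\{2^{rw}\delta_wf\}_w$, and the required inequality follows by taking the Hilbert tensor product. It shows that $f\mapsto\sum_sq_sf$ is a bounded operator from $H^r$ to $L_2$. This operator is the identity on trigonometric polynomials, and hence on $H^r$.~~$\Diamond$

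\bigskip

For $h\in C(\T^D)$, $a\in\Z_+^d$ and $\nu\in\Z^d$, $0\le\nu_i<2^{a_i}$, we set
$$
h^{a\nu}(\xi,y):=h\big(2^{-a}(L\xi+\nu),y\big)\prod_{i=1}^d\phi(L\xi_i),\quad \xi\in[0,1]^d,\ y\in\T^b.
$$
The product vanishes on the boundary of the cube, and so $h^{a\nu}\in C(\T^D)$. A change of variables gives $\langle Sh,\phi_{a\nu}\rangle=L^d2^{-[a]/2}\int_{\T^D}h^{a\nu}$. Accordingly, we approximate $P_aSh$ by
$$
B_{a,l}h:=L^d2^{-[a]/2}\sum_\nu\Phi_l(h^{a\nu})\,\phi_{a\nu},\quad l\in\Z_+ .
$$
This operator uses at most $C2^{[a]+l}$ values of $h$. For negative integers $l$ we set $B_{a,l}:=0$.

\begin{lem}\label{lemLoc}
Let $a,s\in\Z_+^d$, $s\ge a$, $w\in\Z_+^b$, $l\in\Z$, and $\kappa=[s]+[w]-[a]-l$. If $f\in H^r$ and $h=q_s\delta_wf$, then
$$
\|P_aSh-B_{a,l}h\|_2\le C2^{r\kappa-\eps|\kappa|}\|h\|_2 .
$$
\end{lem}

{\bf Proof.} If $l<0$, then $\kappa>0$ and the statement follows from $\|P_aSh\|_2\le\|h\|_2$. Let $l\ge0$. Set $u=(s-a,w)\in\Z_+^D$, so that $\kappa=[u]-l$, and
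$$
|g|_u^2:=\sum_{j\in\{0,N\}^D}2^{-2(j_1u_1+\dots+j_Du_D)}\|\partial^jg\|_2^2 .
$$
Differentiating $N$ times in each variable with $v_i>u_i$, we see that
$$
\|\delta_vg\|_2\le C|g|_u\prod_{i=1}^D2^{-N(v_i-u_i)_+}.
$$
Hence $\sum_v2^{\rho[v]}\|\delta_vg\|_2\le C2^{\rho[u]}|g|_u$ for $\rho=r\pm\eps$. Taking the better of these two values in Lemma~\ref{lemFro}, we obtain
\begin{equation}\label{loc1}
\bigg|\int_{\T^D}g-\Phi_l(g)\bigg|\le C2^{r\kappa-\eps|\kappa|}|g|_u .
\end{equation}

Since $\phi\in C^N(\R)$ is supported in $[0,L]$, the periodic function $h^{a\nu}$ has continuous derivatives of order up to $N$ in each variable. For every $G\in L_2(\T^D)$,
$$
\sum_\nu\int_{[0,1]^d\times\T^b}\big|G\big(2^{-a}(L\xi+\nu),y\big)\big|^2\,d\xi\,dy=2^{[a]}\|G\|_2^2 .
$$
We apply this identity to the derivatives of $h$. The Leibniz rule, the Bernstein inequalities in $x$ and $y$, and the condition $s\ge a$ then give
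$$
\sum_\nu|h^{a\nu}|_u^2\le C2^{[a]}\|h\|_2^2 .
$$
It remains to use~\eqref{loc1} with $g=h^{a\nu}$ and the orthonormality of the functions $\phi_{a\nu}$.~~$\Diamond$

\bigskip

The next three lemmas are needed for the lower bounds. The first one is a standard estimate for sums of atoms.

\begin{lem}\label{lemSyn}
Let $k\in\N$, $\rho>r$ and $B>0$. Suppose that to each box $Q=2^{-u}(\nu+[0,1)^D)$ from a finite family of dyadic boxes there corresponds a function
\begin{equation}\label{atom}
g_Q(z)=|Q|^{-1/2}\prod_{i=1}^D\theta_{Q,i}(2^{u_i}z_i-\nu_i),\quad z\in[0,1)^D,
\end{equation}
where the functions $\theta_{Q,i}\in C(\R)$ are supported in $[0,1]$, $\|\theta_{Q,i}\|_2\le B$, and $\|\Delta_h^k\theta_{Q,i}\|_2\le Bh^\rho$ for all $h>0$. Then
$$
\bigg\|\sum_Qc_Qg_Q\bigg\|_{H^r}^2\le C\sum_Q|Q|^{-2r}c_Q^2,
$$
where $C$ depends only on $D$, $r$, $\rho$, $k$ and $B$.
\end{lem}

{\bf Proof.} Let $G_u$ be the part of the sum over the boxes of shape $u$, and let $\gamma_u$ be the $\ell_2$-norm of its coefficients. Fix $v\in\Z_+^D$, and let $\Delta$ be the product of the $k$-th differences with steps $2^{-v_i-1}$ in those variables for which $v_i>u_i$. The symbol of $\Delta$ is at least $1$ in modulus on the frequencies of $\delta_v$. Every point of $\T^D$ belongs to at most $C$ of the supports of the functions $\Delta g_Q$ with $Q$ of shape $u$. Thus,
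$$
\|\delta_vG_u\|_2\le\|\Delta G_u\|_2\le C\gamma_u\prod_{i=1}^D2^{-\rho(v_i-u_i)_+}.
$$
Since $\sum_{j\in\Z}2^{rj-\rho j_+}<\infty$, Young's inequality completes the proof.~~$\Diamond$

\begin{lem}\label{lemRound}
Let $\theta\in C^2(\R)$ be real and supported in $[0,1]$, $W,M\in\N$, $M\ge(W+1)^2$, and let $Z\subset[0,1]$ consist of at most $W$ points. Then there exists $\theta^*\in C(\R)$ supported in $[0,1]$ such that $\theta^*(Z)\subset M^{-1}\Z$, $\|\theta-\theta^*\|_\infty\le2W/M$, and
$$
\|\Delta_h^2(\theta-\theta^*)\|_2\le CW\,(W/M)^{3/2-\rho}\,h^\rho,\quad h>0,\quad 1\le\rho<3/2,
$$
where $C$ depends only on $\theta$.
\end{lem}

{\bf Proof.} The points of $Z$ divide $[0,1]$ into at most $W+1$ intervals $Y_i$. Round the increment of $\theta$ on $Y_i$ towards zero to an element of $M^{-1}\Z$, and let $\epsilon_i$ be the remainder. Then $|\epsilon_i|\le\min\{1/M,\|\theta'\|_\infty|Y_i|\}$. Since $\theta(0)=\theta(1)=0$, the sum of all $\epsilon_i$ belongs to $M^{-1}\Z$. We subtract this sum from the number $\epsilon_i$ corresponding to a longest interval, whose length is at least $1/(W+1)$. After this change
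$$
\sum_i\epsilon_i=0,\qquad \sum_i|\epsilon_i|\le\frac{2W}M,\qquad |\epsilon_i|\le(\|\theta'\|_\infty+1)|Y_i|.
$$
Let $\zeta$ be the continuous function which vanishes outside $[0,1]$ and is linear with increment $\epsilon_i$ on each $Y_i$. The function $\theta^*=\theta-\zeta$ has the first two required properties. Next,
\begin{equation*}
\begin{split}
\|\Delta_h^2\zeta\|_2\le h\|\Delta_h^1\zeta'\|_2&\le h\sum_i\frac{|\epsilon_i|}{|Y_i|}\sqrt{2\min\{h,|Y_i|\}}\\
&\le\sqrt2\,h^\rho\sum_i\Big(\frac{|\epsilon_i|}{|Y_i|}\Big)^{\rho-1/2}|\epsilon_i|^{3/2-\rho},
\end{split}
\end{equation*}
which proves the lemma.~~$\Diamond$

\bigskip

The last lemma is a form of the bound for sums of online leverage scores. The determinant argument is known from~\cite{CMP}, and its version for integer matrices from~\cite{WY}.

\begin{lem}\label{lemDet}
Let $v_1,\dots,v_p\in\Z^m$, and let the diagonal entries of the matrix $\sum_lv_lv_l^T$ be at most $H$. Then for all but at most $m+m\log_2(1+H)$ indices $l$ there is a representation
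$$
v_l=\sum_{i<l}c_iv_i,\qquad \sum_{i<l}c_i^2\le1 .
$$
\end{lem}

{\bf Proof.} Let $X_l$ be the span of $v_1,\dots,v_l$, let $G_l=\sum_{i\le l}v_iv_i^T$, and let $D_l$ be the product of the nonzero eigenvalues of $G_l$, $D_0=1$. By the Cauchy--Binet formula, $D_l$ is the sum of the squared volumes of the parallelepipeds spanned by those subfamilies of $v_1,\dots,v_l$ which are bases of $X_l$.

If $v_l\notin X_{l-1}$, then every such basis contains $v_l$, and $D_l=D_{l-1}\,{\rm dist}(v_l,X_{l-1})^2$. There are at most $m$ indices of this kind. The product of the squared distances over all of them is the Gram determinant of linearly independent integer vectors, and so it is at least $1$.

If $v_l\in X_{l-1}$, let $w_l\in X_{l-1}$ be the solution of $G_{l-1}w_l=v_l$, and let $\xi_l=v_l^Tw_l$. Then $D_l=(1+\xi_l)D_{l-1}$. Moreover, the numbers $c_i=v_i^Tw_l$ satisfy $v_l=\sum_{i<l}c_iv_i$ and $\sum_{i<l}c_i^2=\xi_l$.

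Thus, by Hadamard's inequality,
$$
\prod_{l:\,v_l\in X_{l-1}}(1+\xi_l)\le D_p\le\det({\rm Id}+G_p)\le(1+H)^m .
$$
Hence $\xi_l>1$ for at most $m\log_2(1+H)$ indices.~~$\Diamond$

\section{Main results}

\begin{theo}\label{thUp}
Let $d,b\in\N$ and $r>1/2$. For every sufficiently large $m$ there exists a $(d+1)$-stable linear method $A$ with $m$ nodes such that
$$
\|Sf-Af\|_2\le C\,m^{-r}(\log m)^{dr+(b-1)/2}\,\|f\|_{H^r},
$$
where $C$ does not depend on $f$ and $m$.
\end{theo}

{\bf Proof.} We begin with a partition of the set $\{(t,s)\in\Z_+^2:\ t\le s\}$ into squares. Set $\mathcal A_0=\Z_+$ and $T_{0,a}=J_{0,a}=\{a\}$ for $a\in\mathcal A_0$. For $\lambda\in\N$, let $\mathcal A_\lambda$ be the set of positive odd multiples of $2^{\lambda-1}$, and
$$
T_{\lambda,a}=[a-2^{\lambda-1},a)\cap\Z,\qquad J_{\lambda,a}=[a,a+2^{\lambda-1})\cap\Z,\qquad a\in\mathcal A_\lambda .
$$
Every pair $t\le s$ belongs to exactly one square $T_{\lambda,a}\times J_{\lambda,a}$. Indeed, for $t<s$ the square is determined by the highest binary digit in which $t$ and $s$ differ.

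For $\lambda\in\Z_+^d$ we define $\mathcal A_\lambda$, $T_{\lambda,a}$ and $J_{\lambda,a}$ as Cartesian products. The following properties are immediate:
\begin{itemize}
\item[1)] $t\le a\le s$ for $t\in T_{\lambda,a}$ and $s\in J_{\lambda,a}$, and $\#J_{\lambda,a}\le2^{[\lambda]}$;
\item[2)] for fixed $\lambda$, the sets $T_{\lambda,a}$ are pairwise disjoint, and so are the sets $J_{\lambda,a}$;
\item[3)] $\#\{a\in\mathcal A_\lambda:\ [a]\le l\}\le2^{d-[\lambda]}(l+1)^d$ for every $l\in\Z_+$.
\end{itemize}
Set
$$
\Pi_{\lambda,a}=\sum_{t\in T_{\lambda,a}}\pi_t,\qquad q_{\lambda,a}=\sum_{s\in J_{\lambda,a}}q_s .
$$
Since $Sq_sf\in V_s$, Lemma~\ref{lemAn} and property 1) give
\begin{equation}\label{dec}
Sf=\sum_{s\in\Z_+^d}\sum_{t\le s}\pi_tSq_sf=\sum_{\lambda\in\Z_+^d}\sum_{a\in\mathcal A_\lambda}\Pi_{\lambda,a}P_aS\,q_{\lambda,a}f .
\end{equation}
The series converge absolutely in $L_2$ because $\|q_sf\|_2\le C2^{-r[s]}\|f\|_{H^r}$.

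Fix $\gamma$ such that $1/(2r)<\gamma<1$. For $n\in\N$ we set $n_\lambda=n+\lceil\gamma[\lambda]\rceil$ and
$$
Af=\sum_{\lambda\in\Z_+^d}\sum_{a\in\mathcal A_\lambda}\Pi_{\lambda,a}B_{a,\,n_\lambda-[a]}\,q_{\lambda,a}f .
$$
Only the terms with $[a]\le n_\lambda$ can be nonzero, and by property 3) there are at most $Cn^d$ of them.

Let us count the nodes. The sum defining $q_{\lambda,a}$ telescopes in each variable, so $q_{\lambda,a}$ is a tensor product of $d$ operators of the form $I_{s'}-I_{s''}$. Therefore one value of $q_{\lambda,a}f$ is a combination of at most $C$ values of $f$ with bounded coefficients, however large the set $J_{\lambda,a}$ is. By property 3), the number of values of $f$ used by $A$, counted with repetitions, does not exceed
$$
C\sum_{\lambda\in\Z_+^d}2^{-[\lambda]}(n_\lambda+1)^d\,2^{n_\lambda}\le C_02^nn^d,
$$
where we used that $\gamma<1$. Let $n$ be the largest integer with $C_02^nn^d\le m$, and add idle nodes if necessary. Then $m\asymp2^nn^d$.

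Next we estimate the error. Set $c_{s,w}=2^{r([s]+[w])}\|q_s\delta_wf\|_2$. The series $q_sf=\sum_wq_s\delta_wf$ converges uniformly. So Lemma~\ref{lemLoc} and the Cauchy--Schwarz inequality yield
\begin{equation*}
\begin{split}
\|(P_aS-B_{a,\,n_\lambda-[a]})q_{\lambda,a}f\|_2&\le C2^{-rn_\lambda}\sum_{s\in J_{\lambda,a}}\sum_{w\in\Z_+^b}2^{-\eps|[s]+[w]-n_\lambda|}c_{s,w}\\
&\le C2^{-rn_\lambda}\big(2^{[\lambda]}n_\lambda^{b-1}\big)^{1/2}\bigg(\sum_{s\in J_{\lambda,a}}\sum_{w\in\Z_+^b}c_{s,w}^2\bigg)^{1/2}.
\end{split}
\end{equation*}
For fixed $\lambda$, the operators $\Pi_{\lambda,a}$ are projections onto mutually orthogonal subspaces. Using~\eqref{dec}, property 2), Lemma~\ref{lemAn} and the inequality $\gamma r>1/2$, we obtain
$$
\|Sf-Af\|_2\le C\sum_{\lambda\in\Z_+^d}2^{-rn_\lambda+[\lambda]/2}\,n_\lambda^{(b-1)/2}\|f\|_{H^r}\le C2^{-rn}n^{(b-1)/2}\|f\|_{H^r}.
$$
This is the required estimate.

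It remains to check stability. Regard each use of a value of $f$ as a separate node, and replace these values by arbitrary numbers $c_i$. By the bounds for the weights and for the number of nodes in Lemma~\ref{lemFro}, the squared norm of the term with indices $(\lambda,a)$ is at most $C2^{-n_\lambda}\sum c_i^2$, where the sum is over the nodes of this term. There are at most $Cn^d$ terms. Hence the squared norm of their sum is at most
$$
Cn^d2^{-n}\sum_{i=1}^mc_i^2\le Cn^{2d}\,\frac1m\sum_{i=1}^mc_i^2,
$$
which completes the proof.~~$\Diamond$

\begin{theo}\label{thLow}
Let $d,b\in\N$, and let $m$ be sufficiently large.

\noindent $(i)$ If $1/2<r<3/2$, then
$$
e_m(S)\ge c\,\frac{(\log m)^{dr+(b-1)/2}}{m^r(\log\log m)^r}.
$$

\noindent $(ii)$ If $r>1/2$ and $\mu>0$, then the same lower bound, with $c$ depending also on $\mu$, holds for the worst-case error on the unit ball of $H^r$ of every $\mu$-stable linear method with $m$ nodes.
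\end{theo}

{\bf Proof.} In case $(i)$, let $z_1,\dots,z_m$ be the nodes which a given algorithm uses for the zero function. In case $(ii)$, let them be the nodes of the given method. Nodes are counted with multiplicities.

Let $n$ be a large integer, to be chosen later, and let $p=\lfloor n/2\rfloor$. Set
$$
W=\#\{t\in\Z_+^d:\ [t]\le p\},\qquad \Sigma=\{\sigma\in\Z_+^b:\ [\sigma]=n-p\},\qquad U=\#\Sigma .
$$
Then $W\asymp n^d$ and $U\asymp n^{b-1}$. Put $M=n^K$, where $K>2d$ is a fixed integer. In case $(i)$ we fix $\rho\in[1,3/2)$, $\rho>r$, and require that $W(W/M)^{3/2-\rho}\le1$ for large $n$. In case $(ii)$ we require that $K>2d+\mu$.

For $\sigma\in\Sigma$, denote by $\mathcal Q_\sigma$ the family of all dyadic boxes $Q=I\times R$, $I\subset\T^d$, $R\subset\T^b$, such that
$$
I\ \text{has a shape}\ t\ \text{with}\ [t]\le p,\qquad R\ \text{has the shape}\ \sigma+(p-[t],0,\dots,0).
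$$
All these boxes have volume $2^{-n}$. The families $\mathcal Q_\sigma$ are pairwise disjoint. Each of them consists of $2^nW$ boxes and covers every point exactly $W$ times.

Set $\psi=\sqrt L\,\psi_0(L\,\cdot)$. This function is supported in $[0,1]$. Since $L$ is a power of $2$, the system $2^{j/2}\psi(2^j\cdot-\nu)$, $j,\nu\in\Z$, is a part of the wavelet basis and hence is orthonormal. Let $\eta\in C^\infty(\R)$ be supported in $[0,1]$, $\int\eta=1$. Define $g_Q$ by~\eqref{atom} with $\theta_{Q,i}=\psi$ for $i\le d$ and $\theta_{Q,i}=\eta$ for $i>d$. Then
\beg{equation}\label{Sg}
Sg_{I\times R}=|R|^{1/2}\psi_I,
\end{equation}
where the functions $\psi_I$, indexed by the dyadic boxes $I\subset\T^d$, are orthonormal.

We call a box light if it contains at most $W$ nodes. Each family $\mathcal Q_\sigma$ has at most $m$ boxes which are not light. For a light box $Q$ we apply Lemma~\ref{lemRound} to each function $\theta_{Q,i}$, taking as $Z$ the rescaled $i$-th coordinates of the nodes in $Q$. Let $g_Q^*$ be the function~\eqref{atom} built from the factors $\theta_{Q,i}^*$. It vanishes outside $Q$, and
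\begin{equation}\label{gg}
|g_Q-g_Q^*|\le C2^{n/2}\,\frac WM\,\chi_Q,\qquad v_Q:=2^{-n/2}M^D\big(g_Q^*(z_i)\big)_{i=1}^m\in\Z^m .
\end{equation}

Fix $\sigma$ and enumerate the light boxes $I\times R\in\mathcal Q_\sigma$ so that $|I|$ does not increase. Lemma~\ref{lemDet} applies to the vectors $v_Q$ with $H=CWM^{2D}$. We call a box good if it is light and its vector has the representation from that lemma. The number of the remaining boxes in $\mathcal Q_\sigma$ is at most
$$
2m+m\log_2(1+CWM^{2D})\le C_1m\log n .
$$
We now choose $n\ge2$ as the least integer such that $C_1m\log n\le2^{n-1}W$. Then at least half of the boxes in every family $\mathcal Q_\sigma$ are good, and
\begin{equation}\label{nm}
n\asymp\log m,\qquad 2^n\asymp\frac{m\log\log m}{(\log m)^d}.
\end{equation}

Let $Q=I\times R\in\mathcal Q_\sigma$ be a good box. Then a function
\begin{equation}\label{fQ}
f_Q=g_Q^*-\sum_{Q'}c_{Q,Q'}\,g_{Q'}^*,\qquad \sum_{Q'}c_{Q,Q'}^2\le1,
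\end{equation}
vanishes at all the nodes, where $Q'=I'\times R'$ runs over the light boxes of $\mathcal Q_\sigma$ preceding $Q$. For these boxes $|I'|\ge|I|$, and so either $R'\subset R$ or $R'\cap R=\emptyset$. We delete the terms of the second kind. This amounts to multiplying $f_Q$ by the characteristic function of $\T^d\times R$, and therefore the new function still vanishes at all the nodes. In every term that remains in the sum, $R'\subset R$ and $I'\ne I$, because $I'=I$ would imply $Q'=Q$.

Divide the boxes $I\times R$ of $\bigcup_\sigma\mathcal Q_\sigma$ into classes according to $I$. In some class at least half of the boxes are good. We fix the corresponding $I$. All the boxes $R$ in this class have the same volume $\omega=2^{-n}/|I|$, and the class consists of $U/\omega$ boxes. So the number $G$ of good boxes in it satisfies
\begin{equation}\label{G}
G\,\omega\ge U/2 .
\end{equation}
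Let $F^*$ be the sum of the functions~\eqref{fQ} over these $G$ boxes. No box occurs in two of them: for different $\sigma$ the families $\mathcal Q_\sigma$ are disjoint, and for the same $\sigma$ the sets $R$ are disjoint. Hence
$$
F^*=\sum_Qc_Qg_Q^*,\qquad \sum_Qc_Q^2\le2G,\qquad F^*(z_1)=\dots=F^*(z_m)=0,
$$
where only light boxes are involved. Set $F=\sum_Qc_Qg_Q$ with the same coefficients. By~\eqref{Sg} and~\eqref{G},
\begin{equation}\label{SFlow}
\|SF\|_2\ge\langle SF,\psi_I\rangle=G\,\omega^{1/2}\ge\sqrt{GU/2}.
\end{equation}
Every point lies in at most $WU$ of the boxes involved. Therefore~\eqref{gg} and the Cauchy--Schwarz inequality give
\begin{equation}\label{FF}
|F-F^*|^2\le C2^n\,\frac{W^3U}{M^2}\sum_Qc_Q^2\chi_Q .
\end{equation}

Consider case $(i)$. Integrating~\eqref{FF}, we get $\|F-F^*\|_2\le CW^{3/2}M^{-1}\sqrt{GU}$. Together with~\eqref{SFlow} this implies that $\|SF^*\|_2\ge\frac12\sqrt{GU}$ for large $n$. By Lemma~\ref{lemRound} and the choice of $K$, the factors $\theta_{Q,i}^*$ satisfy the assumptions of Lemma~\ref{lemSyn} with $k=2$ and with $B$ independent of $n$. So $\|F^*\|_{H^r}\le C2^{rn}\sqrt G$. The algorithm gives the same answer for the two functions $\pm F^*/\|F^*\|_{H^r}$, and its error on one of them is at least
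$$
\frac{\|SF^*\|_2}{\|F^*\|_{H^r}}\ge c\,2^{-rn}\sqrt U .
$$

Consider case $(ii)$. Lemma~\ref{lemSyn} with $k=\rho=N$ gives $\|F\|_{H^r}\le C2^{rn}\sqrt G$. The function $F^*$ vanishes at the nodes, a light box contains at most $W$ nodes, and $2^n\le Cm$. So it follows from~\eqref{FF} that
$$
\bigg(\frac1m\sum_{i=1}^mF(z_i)^2\bigg)^{1/2}\le C\,\frac{W^2}M\sqrt{GU}.
$$
Since $A$ is $\mu$-stable, $\|AF\|_2\le Cn^{\mu+2d-K}\sqrt{GU}$. By~\eqref{SFlow} and the choice of $K$, for large $n$ we have
$$
\frac{\|SF-AF\|_2}{\|F\|_{H^r}}\ge c\,2^{-rn}\sqrt U .
$$
In both cases it remains to use~\eqref{nm} and the relation $U\asymp n^{b-1}$.~~$\Diamond$

\begin{theo}\label{thFred}
Let $d\in\N$, $r>1/2$, $\alpha>0$ and $\beta>1$. Then for all sufficiently large $m$
$$
e_m(\mathcal E)\le C\,\frac{(\log m)^{dr+(d-1)/2}}{m^r},
$$
and if $r<3/2$, then also
$$
e_m(\mathcal E)\ge c\,\frac{(\log m)^{dr+(d-1)/2}}{m^r(\log\log m)^r},
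$$
where $c$ and $C$ do not depend on $m$.
\end{theo}

{\bf Proof.} Let $b=d$, and let $(x_i,y_i)$ be the nodes of the method $A$ from Theorem~\ref{thUp} with $\lfloor m/2\rfloor$ nodes. We compute the values $k(x_i,y_i)$ and $f(x_i)$, choose any equation $(k',f')\in\mathcal E$ with the same values, and return its solution $u'$.

The solution $u$ of~\eqref{fred} satisfies $\|u\|_2\le\beta$ and
$$
\|u\|_{H^r}\le\|f\|_{H^r}+\|k\|_{H^r}\|u\|_2\le1+\alpha\beta .
$$
Consider the function
$$
g(x,y)=f(x)-f'(x)+\big(k(x,y)-k'(x,y)\big)u(y).
$$
It vanishes at the nodes, so $Ag=0$, and $\|g\|_{H^r}\le C$ by~\eqref{alg}. Since $({\rm Id}-T_{k'})(u-u')=Sg$, we have
$$
\|u-u'\|_2\le\beta\|Sg-Ag\|_2\le Cm^{-r}(\log m)^\vartheta .
$$

To prove the lower bound, run a given algorithm on the equation with $k=0$ and $f=1$, whose solution is $1$. The proof of Theorem~\ref{thLow}$(i)$ provides a function $F$ with $\|F\|_{H^r}=1$ which vanishes at all the points where the kernel was evaluated and satisfies
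$$
\|SF\|_2\ge c\,m^{-r}(\log m)^\vartheta(\log\log m)^{-r}.
$$
Set $c_0=\min\{\alpha,1-1/\beta\}$ and $k=c_0F$. Then $\|T_k\|_{L_2\to L_2}\le c_0<1$, whence $(k,1)\in\mathcal E$. The algorithm gives the same answer for this equation. Its solution $u$ satisfies $({\rm Id}-T_k)(u-1)=c_0SF$, and so $\|u-1\|_2\ge c_0\|SF\|_2/2$. Thus the error for one of the two equations is at least $c_0\|SF\|_2/4$.~~$\Diamond$

\begin{rem}
The assumption $r<3/2$ is used only to bound the $H^r$-norm of the piecewise linear corrections from Lemma~\ref{lemRound}. For $r>3/2$, close nodes can be used to evaluate derivatives, and such corrections are not available. We do not know whether Theorem~\ref{thLow}$(i)$ holds for $r\ge3/2$. Item $(ii)$ shows that a linear method with a smaller power of the logarithm would have to amplify errors in the data by more than any power of $\log m$.
\end{rem}

\begin{rem}
The factor $\log\log m$ in the lower bounds comes from the term $m\log_2(1+H)$ in Lemma~\ref{lemDet}. We have not been able to decide whether it can be removed. Note also that Theorem~\ref{thFred} counts function values only and gives no bound for the number of arithmetic operations.
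\end{rem}

Let us compare Theorems~\ref{thUp} and~\ref{thLow} with estimate~\eqref{old}. Since $r>1/2$, we have
$$
\max\Big\{(d-1)r,\ \frac{d+b-1}2\Big\}<\vartheta\le(d+b-1)r,
$$
and the second inequality is strict for $b\ge2$. So for $1/2<r<3/2$ the lower bound in~\eqref{old} is never sharp, and the upper bound is not sharp for any $r$ if $b\ge2$. For example, for equation~\eqref{fred} with $r=1$ the power of the logarithm is $(3d-1)/2$, whereas~\eqref{old} with $b=d$ only places it between $d-1/2$ and $2d-1$.

If $b=1$ and $r<3/2$, then $\vartheta=dr$ is the power from Theorem~\ref{thRec} with $D=d+1$. In this case, up to a power of $\log\log m$, computing the function $Sf$ of $d$ variables requires as many samples as recovering the whole integrand.

Finally, the operator $S$ maps the unit ball of $H^r(\T^D)$ onto the unit ball of $H^r(\T^d)$. Hence $m$ Fourier coefficients of $f$ determine $Sf$ with error of order $m^{-r}(\log m)^{(d-1)r}$. Thus, for $1/2<r<3/2$, function values lose the factor $(\log m)^{r+(b-1)/2}$ against linear functionals, up to a power of $\log\log m$. For recovery of $f$ itself there is no such loss (see~\cite{DKU}).

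\section{Conclusions}

For Sobolev classes of mixed smoothness $1/2<r<3/2$, the power of the logarithm in the minimal $L_2$-error is determined for two problems. It equals $dr+(b-1)/2$ for parametric integration with $d$ parameters and $b$ variables of integration (Theorems~\ref{thUp} and~\ref{thLow}). It equals $dr+(d-1)/2$ for Fredholm equations of the second kind (Theorem~\ref{thFred}). The upper bounds are valid for all $r>1/2$, and for parametric integration the power is optimal among stable linear methods for all such $r$. Two questions remain open: the lower bound for unrestricted methods when $r\ge3/2$, and the exact dependence on $\log\log m$.

\end{document}
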